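\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theo}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Poiss}{\mathrm{Poiss}}
\newcommand{\emp}{\mathrm{emp}}
\newcommand{\ID}{\mathcal{ID}}
\newcommand{\dK}{d_K}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
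\newcommand{\U}{\mathbb{U}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title[Sharp rates for the free multiplicative matricial model]{Sharp rates and strong convergence for the matricial model of the free multiplicative convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60B20, 60B15; secondary 46L54, 60E07.}
\keywords{Random matrices, free L\'evy processes, strong convergence, rigidity.}

\begin{document}
\maketitle

\begin{abstract}
C\'ebron associated a random $N\times N$ unitary matrix with each freely infinitely divisible measure $\mu$ on the circle. We show that its spectral measure deviates from $\mu$ by $\eps$ in Kolmogorov distance, or has an atom at depth $\eps$ in a given gap of $\mu$, with probability at most $Ce^{-cN\eps^2}$. The constants are universal and the exponent is optimal. As a consequence, the model converges strongly for every free unitary L\'evy process. We also prove that the path of the determinant determines the spectral measure up to $O(\log N/N)$.
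\end{abstract}

\section{Introduction}

The free multiplicative convolution $\boxtimes$ gives the law of a product of two free unitary operators. Its infinitely divisible measures on the unit circle $\U$ form a semigroup $\ID(\U,\boxtimes)$. Apart from the Haar measure, each of them is described by a drift $\alpha$, a Gaussian coefficient $b$ and a L\'evy measure $\upsilon$ (see~\cite{BV}). In~\cite{Ceb}, C\'ebron constructed a homomorphism $\Gamma_N$ from $\ID(\U,\boxtimes)$ to the conjugation-invariant infinitely divisible laws on the unitary group $U(N)$. Outside the Haar case, $\Gamma_N(\mu)$ is the law at time $1$ of a L\'evy process whose jumps are complex reflections in uniformly random directions. He proved that, if $U$ has law $\Gamma_N(\mu)$, the expectation of its spectral measure $\hat\mu_U$ converges weakly to $\mu$, and that the whole process converges in non-commutative distribution to a free unitary L\'evy process.

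Convergence in probability and almost sure convergence of traces are also known \cite{Gab,CU}, and the model is the basis of the generalized master fields of~\cite{CDG}. Much more has been proved in the absence of jumps. For the unitary Brownian motion, whose limit was found by Biane~\cite{Bia}, Collins, Dahlqvist and Kemp~\cite{CDK} proved strong convergence, which was extended to Brownian motions on $GL_N(\C)$ in~\cite{BCC}. Meckes and Melcher~\cite{MeMe} gave Wasserstein rates. Adhikari and Landon~\cite{AL} counted the eigenvalues in arcs up to an error $N^{\eps}$, and located the edges up to $N^{-2/3+\eps}$. We know of no comparable result for a general L\'evy measure. The limit may then have an atom, an unbounded density, or infinitely many gaps.

Our aim is to treat every $\mu$, with bounds that do not depend on $\mu$. \emph{Throughout the paper, $C$ and $c$ are positive universal constants}, which may change from line to line, and the constants implied by $O(\cdot)$ are universal too. We use the rotation-invariant Kolmogorov distance
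$$\dK(\mu,\nu)=\sup_{I\text{ arc of }\U}|\mu(I)-\nu(I)|.$$
The first result is an inequality of Dvoretzky--Kiefer--Wolfowitz type.

\begin{theo}[see Section~\ref{secrate}]\label{rate}
Let $\mu\in\ID(\U,\boxtimes)$, $N\geq1$, and let $U$ have law $\Gamma_N(\mu)$.
\begin{enumerate}
\item For all $\eps>0$, we have $\P\big(\dK(\hat\mu_U,\mu)>\eps\big)\leq Ce^{-cN\eps^2}$.
\item If $\mu$ is neither a Dirac mass nor the Haar measure, there is $c_\mu>0$, independent of $N$, such that
$$\frac{c_\mu}{\sqrt N}\leq \E\big[\dK(\hat\mu_U,\mu)\big]\leq\frac{C}{\sqrt N}.$$
\end{enumerate}
\end{theo}

Such a bound cannot detect a single eigenvalue. The second result does. Distances on $\U$ are measured by arc length.

\begin{theo}[see Section~\ref{secgap}]\label{gap}
Let $\mu$ and $U$ be as above, let $I$ be a connected component of $\U\setminus\supp\mu$, and let $\eps>0$. Then
$$\P\big(U\text{ has an eigenvalue in $I$ at distance at least $\eps$ from }\supp\mu\big)\leq Ce^{-cN\eps^2}.$$
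Hence the whole spectrum of $U$ is within $\eps$ of $\supp\mu$ with probability at least $1-C\eps^{-1}e^{-cN\eps^2}$.
\end{theo}

The exponent $N\eps^2$ cannot be improved (Remark~\ref{remgap}). Together with a theorem of Collins and Male~\cite{CM}, these estimates upgrade Theorem~3 of~\cite{Ceb} to strong convergence. We write $\tr=\frac1N\Tr$.

\begin{theo}[see Section~\ref{secstrong}]\label{strong}
Let $(u_t)_{t\geq0}$ be a free unitary L\'evy process in a $C^*$-algebra with a faithful tracial state $\tau$, whose marginal laws $\mu_t$ have nonzero mean. For each $N$, let $(U^{(N)}_t)_{t\geq0}$ be a L\'evy process on $U(N)$ with marginal laws $\Gamma_N(\mu_t)$. Fix $t_1,\dots,t_n\geq0$. Almost surely, for every non-commutative $*$-polynomial $P$,
\begin{align*}
\lim_{N\to\infty}\tr P\big(U^{(N)}_{t_1},\dots,U^{(N)}_{t_n}\big)&=\tau\big(P(u_{t_1},\dots,u_{t_n})\big),\\
\lim_{N\to\infty}\big\|P\big(U^{(N)}_{t_1},\dots,U^{(N)}_{t_n}\big)\big\|&=\|P(u_{t_1},\dots,u_{t_n})\|.
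\end{align*}
Finitely many independent processes of this kind converge jointly, in the same sense, to free processes.
\end{theo}

The rate $N^{-1/2}$ is much slower than the usual rates of random matrix theory, and our last result identifies the reason. Let $(U_t)$ be the L\'evy process behind $\Gamma_N(\mu)$, where $\mu$ has triplet $(\alpha,b,\upsilon)$. Write $\det U_t=e^{i\xi_t}$, where $\xi$ is c\`adl\`ag, starts at $0$ and has jumps in $(-\pi,\pi]$. Let $\mu^\emp\in\ID(\U,\boxtimes)$ be the random measure with the \emph{empirical triplet} $(\hat\alpha,b,\hat\upsilon)$, where
\begin{equation}\label{emp}
\hat\alpha=\frac1N\Big(\xi_1+\sum_{t\leq1}(\sin\Delta\xi_t-\Delta\xi_t)\Big),\qquad
\hat\upsilon=\frac1N\sum_{t\leq 1,\ \Delta\xi_t\neq0}\delta_{e^{i\Delta\xi_t}}.
\end{equation}

\begin{theo}[see Section~\ref{secrefl}]\label{rigid}
For every triplet, all $N\geq1$ and all $r>0$,
$$\P\big(N\dK(\hat\mu_{U_1},\mu^\emp)>r\big)\leq CN^Ce^{-cr}.$$
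In particular, $\E[\dK(\hat\mu_{U_1},\mu^\emp)]\leq C\log(2N)/N$.
\end{theo}

As a uniform bound, the order $\log N/N$ is optimal (Remark~\ref{remrigid}). For $\upsilon=0$, the theorem counts the eigenvalues of the Brownian motion on $SU(N)$ in all arcs up to $O(\log N)$, at any given time. This should be compared with the error $N^\eps$ of~\cite{AL} on $U(N)$.

The proofs use neither moment expansions nor any regularity of $\mu$. Theorem~\ref{rigid} relies on the method of characteristics, which was developed for Dyson Brownian motion by Huang and Landon~\cite{HL} and adapted to $U(N)$ in~\cite{AL}. We run it in discrete time, and follow the resolvent and the argument of the characteristic polynomial together along a single characteristic. Theorem~\ref{gap} relies on the barrier method of Batson, Spielman and Srivastava~\cite{BSS}, applied to extreme eigenvalues of random matrices in~\cite{SV,CT}, and on a description of the gaps in the manner of Silverstein and Choi~\cite{SC}. The additional ingredient is to choose the level of the barrier by a minimization at each step. This keeps two barriers under control inside an arbitrary gap.

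Section~\ref{secprel} presents the model and the transforms that we use. Section~\ref{secrefl} deals with products of reflections with prescribed eigenvalues and proves Theorem~\ref{rigid}, from which Theorem~\ref{rate} is derived in Section~\ref{secrate}. Section~\ref{secgap}, which depends only on Section~\ref{secprel} apart from its final remark, proves Theorem~\ref{gap}. Strong convergence is the subject of Section~\ref{secstrong}.

\section{The model and its transforms}\label{secprel}

In this section, we choose coordinates in which both the free convolution and the multiplication by a reflection take a simple form. We then approximate the model by finite products of reflections.

\subsection{The matrix model $\Gamma_N$}
A \emph{triplet} $(\alpha,b,\upsilon)$ consists of $\alpha\in\R$, $b\geq0$ and a measure $\upsilon$ on $\U\setminus\{1\}$ which integrates $1-\Re\zeta$. It defines a measure $\mu\in\ID(\U,\boxtimes)$ through the $S$-transform
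\begin{equation}\label{S}
S_\mu(z)=\exp\Big(-i\alpha+\frac b2+bz+\int\Big(i\Im\zeta+\frac{1-\zeta}{1+z(1-\zeta)}\Big)\diff\upsilon(\zeta)\Big),
\end{equation}
and every element of $\ID(\U,\boxtimes)$ but the Haar measure is obtained in this way \cite{BV,Ceb}. We denote by $\mathcal B_b$ the measure with triplet $(0,b,0)$. For a smooth $2\pi$-periodic function $f$, set
$$\cA f=\alpha f'(0)+\frac b2f''(0)+\int\big(f(\phi)-f(0)-f'(0)\sin\phi\big)\diff\upsilon(e^{i\phi}).$$

The letters $v,v_1,v_2,\dots$ stand for independent uniform unit vectors of $\C^N$, and $Q(\zeta,v)=I_N+(\zeta-1)vv^*$. Let $(U_t)$ be the L\'evy process on $U(N)$, started at $I_N$, with generator
\begin{equation}\label{gen}
\mathcal LF(W)=N\cA\Big[\phi\mapsto\E F\big(WQ(e^{i\phi},v)\big)\Big].
\end{equation}
The law of $U_1$ is $\Gamma_N(\mu)$. Indeed, $N\E[vv^*]=I_N$, and
$$N\E[(v^*Hv)^2]=\frac{\Tr H^2+(\Tr H)^2}{N+1}$$
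for Hermitian $H$, so that \eqref{gen} has the drift, the covariance and the L\'evy measure prescribed in~\cite{Ceb}. The image of the Haar measure under $\Gamma_N$ is the Haar measure of $U(N)$, which is the weak limit of $\Gamma_N(\mathcal B_b)$ as $b\to\infty$.

A triplet is \emph{of Poisson type} if $b=0$ and $\upsilon$ is finite. In that case, with $\alpha'=\alpha-\int\Im\zeta\,\diff\upsilon$,
\begin{equation}\label{poisson}
U_1=e^{i\alpha'}Q(\zeta_1,v_1)\cdots Q(\zeta_n,v_n),
\end{equation}
where $N\hat\upsilon=\sum_k\delta_{\zeta_k}$ is a Poisson process with intensity $N\upsilon$. We write $\Poiss_\upsilon$ for the measure $\mu$ when $\alpha'=0$. In general, $\mu$ and $\mu^\emp$ are the rotations by $\alpha'$ of $\Poiss_\upsilon$ and $\Poiss_{\hat\upsilon}$.

\subsection{Transforms of measures on $\U$}
For $x$ in the upper half-plane $\C^+$ and $\zeta=e^{i\theta}$, set
$$g(x,\zeta)=\frac12\cot\frac{\theta-x}2=\frac i2\cdot\frac{1+e^{ix}\bar\zeta}{1-e^{ix}\bar\zeta}.$$
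With $y=\Im x$ and derivatives taken in $x$, the second expression gives
\begin{equation}\label{ward}
\begin{gathered}
0<\Im g\leq\frac1y+\frac12,\qquad |g'|=\frac{\Im g}{\sinh y}\leq\frac{\Im g}y,\\
\Big|g-\frac i2\Big|^2=\frac{2\Im g}{e^{2y}-1},\qquad |g''|\leq\coth(y/2)|g'|.
\end{gathered}
\end{equation}
It follows that
\begin{equation}\label{ward2}
|g'|+y|g''|+\Big|g-\frac i2\Big|^2+y^2|g'|^2\leq\frac{C\,\Im g}{y(1+y)}.
\end{equation}
For a probability measure $\mu$ on $\U$, with $2\pi$-periodic lift $\tilde\mu$, we define
$$m_\mu(x)=\int g(x,\zeta)\diff\mu(\zeta),\qquad L_\mu(x)=\int\Log(1-e^{ix}\bar\zeta)\diff\mu(\zeta).$$
Then $L_\mu'=\frac i2-m_\mu$, and the partial fraction expansion of the cotangent yields
\begin{equation}\label{stielt}
\Im m_\mu(x)=\int\frac{y\,\diff\tilde\mu(\theta)}{|\theta-x|^2},\qquad m_\mu'(x)=\int\frac{\diff\tilde\mu(\theta)}{(\theta-x)^2}.
\end{equation}
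For $W\in U(N)$, we abbreviate $m_{\hat\mu_W}$ and $L_{\hat\mu_W}$ to $m_W$ and $L_W$.

Given $\mu$ and $\nu$, let $F$ be the periodic right-continuous function with mean zero such that $\diff F=\tilde\nu-\tilde\mu$. Since $\arg(1-e^{is})=(s-\pi)/2$ on $(0,2\pi)$, the bounded harmonic function $\Im(L_\mu-L_\nu)$ is the Poisson integral of $\pi F$. Therefore
\begin{equation}\label{osc}
\pi\dK(\mu,\nu)=\sup_{\C^+}\Im(L_\mu-L_\nu)-\inf_{\C^+}\Im(L_\mu-L_\nu).
\end{equation}
In particular, $\dK$ is jointly lower semicontinuous for the weak topology. The next lemma is a smoothing inequality of Berry--Esseen type, at the scale of the quantiles of $\nu$.

\begin{lemma}\label{smooth}
Let $h\in(0,1]$, and assume that $\nu$ has no atom of mass larger than $h$. There is a set $\mathcal X\subset\C^+$ of at most $1/h$ points, each satisfying $\Im x\,\Im m_\nu(x)\geq h/101$, such that, for every $\mu$,
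$$\dK(\mu,\nu)\leq\max_{x\in\mathcal X}|\Im(L_\mu-L_\nu)(x)|+15h.$$
\end{lemma}
\begin{proof}
Cut $\R$ periodically into consecutive intervals $I_j=(q_{j-1},q_j]$ with $\tilde\nu(I_j)\in[h,3h]$. If $I_j$ has center $s$ and half-length $r$, set $x_j=s+ir/10$, and let $\mathcal X$ be one period of this sequence. The bound on $\Im x_j\,\Im m_\nu(x_j)$ follows from~\eqref{stielt}. The harmonic measure of $I_j$ seen from $x_j$ is at least $9/10$.

Let $D=\sup|F|$ and $\eps>0$. If $F>D-\eps$ at a point of $I_{j+1}$, then $F\geq D-\eps-6h$ on $I_j$, because $\diff F\leq\tilde\nu$. The Poisson integral of $F$ at $x_j$ is then at least $\frac45D-\eps-6h$. If $F<-D+\eps$ at a point of $I_{j-1}$, the symmetric conclusion holds. Let $\eps\to0$ and use $\dK(\mu,\nu)\leq2D$.
\end{proof}

\subsection{Convolution by an infinitely divisible measure}
For $\zeta=e^{i\phi}\neq1$, set $p(\zeta)=-\frac12\cot(\phi/2)$. We shall use the identity $\frac i2-p(\zeta)=i/(1-\bar\zeta)$. To a triplet, we attach the analytic function on $\C^+$
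$$R(m)=\alpha-bm+\int\Big(\frac1{m-p(\zeta)}-\Im\zeta\Big)\diff\upsilon(\zeta).$$
Observe that $R(m)=\cA f_m$ for the smooth function $f_m(\phi)=1/(m-p(e^{i\phi}))=\phi-m\phi^2+\cdots$, and that
\begin{equation}\label{imR}
-\Im R(m)=\Im m\,\Big(b+\int\frac{\diff\upsilon}{|m-p|^2}\Big)\geq0.
\end{equation}
For $\Poiss_\upsilon$, we have $R(m)=\int(m-p)^{-1}\diff\upsilon$, and we introduce its primitive
$$\Psi_\upsilon(m)=\int\Big(\Log(m-p)-\Log\big(\tfrac i2-p\big)\Big)\diff\upsilon.$$

\begin{lemma}\label{sub}
Let $\nu$ have triplet $(\alpha,b,\upsilon)$, and let $\mu=\mu_0\boxtimes\nu$ for a probability measure $\mu_0$ on $\U$. For $x\in\C^+$, set $m=m_\mu(x)$ and $x_0=x-R(m)$. Then $\Im x_0\geq\Im x$ and $m=m_{\mu_0}(x_0)$. If $\nu=\Poiss_\upsilon$, we also have
\begin{equation}\label{action}
L_\mu(x)=L_{\mu_0}(x_0)+\Psi_\upsilon(m)-\big(m-\tfrac i2\big)R(m).
\end{equation}
\end{lemma}
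\begin{proof}
The inequality is \eqref{imR}. Write $m_\mu(x)=\frac i2+i\psi_\mu(e^{ix})$, so that $\psi_\mu$ is the moment series of the complex conjugate of $\mu$. By~\eqref{S}, the $S$-transform of the complex conjugate of $\nu$ is $z\mapsto\exp(iR(\frac i2+iz))$. If $\mu_0$ has nonzero mean, the multiplicativity of the $S$-transform gives $m=m_{\mu_0}(x_0)$ for large $\Im x$, and thus on $\C^+$ by analyticity. The case of zero mean follows by weak approximation. Finally, both sides of~\eqref{action} have derivative $\frac i2-m$ in $x$, and vanish at $i\infty$.
\end{proof}

\subsection{Multiplication by a reflection}
Let $W\in U(N)$, $\zeta\neq1$, $p=p(\zeta)$ and $\widetilde W=WQ(\zeta,v)$. Set $G_v(x)=v^*g(x,W)v$, so that $\E G_v=m_W$. The formula for the determinant of a rank-one perturbation reads
\begin{equation}\label{det}
\det(I_N-e^{ix}\widetilde W^*)=\det(I_N-e^{ix}W^*)\cdot\frac{G_v(x)-p}{\frac i2-p}.
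\end{equation}
Taking logarithms on $\C^+$, then derivatives, we get
\begin{equation}\label{step}
\begin{gathered}
N(L_{\widetilde W}-L_W)=\Log(G_v-p)-\Log\big(\tfrac i2-p\big),\\
m_{\widetilde W}=m_W-\frac1N\cdot\frac{G_v'}{G_v-p}.
\end{gathered}
\end{equation}
The second identity remains valid on $\R$, away from the poles.

We need two standard facts on quadratic forms. First, for a normal matrix $H$ and any $z\in\C$,
\begin{equation}\label{var}
\Var(v^*Hv)=\frac{\tr|H|^2-|\tr H|^2}{N+1}\leq\frac1N\tr|H-z|^2.
\end{equation}
Secondly, if $H$ is Hermitian and $H\leq a$ with $a>0$, then for all $t>0$,
\begin{equation}\label{bern}
\P\big(N(v^*Hv-\tr H)\geq t\big)\leq\exp\Big(-\frac14\min\Big(\frac{t^2}{\Tr H^2},\frac ta\Big)\Big).
\end{equation}
To see this, multiply $v$ by an independent radius so as to obtain a standard complex Gaussian vector. For $0\leq\lambda\leq1/(2a)$, Jensen's inequality gives
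$$\E e^{\lambda Nv^*Hv}\leq\det(I_N-\lambda H)^{-1}\leq e^{\lambda\Tr H+\lambda^2\Tr H^2},$$
and \eqref{bern} follows from Markov's inequality.

\subsection{Approximation by triplets of Poisson type}\label{secapprox}
Given a triplet $(\alpha,b,\upsilon)$, consider the triplets $(\alpha,0,\upsilon_l)$ with
$$\upsilon_l=\upsilon_{|\{|\arg\zeta|>1/l\}}+\frac{bl^2}2\big(\delta_{e^{i/l}}+\delta_{e^{-i/l}}\big).$$
The corresponding objects carry the index $l$. Taylor's formula shows that $\cA_lf\to\cA f$ for every smooth periodic $f$.

\begin{lemma}\label{approx}
As $l\to\infty$, $\mu_l$ converges weakly to $\mu$, and $(U_{1,l},\mu_l^\emp)$ converges in law to $(U_1,\mu^\emp)$.
\end{lemma}
\begin{proof}
By \eqref{imR} and Vitali's theorem, the convergence of functions $R$ on a dense sequence $(m_j)$ of $\C^+$ is locally uniform. It therefore implies the convergence of the $S$-transforms, and the weak convergence of the measures. This proves the first claim.

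Let $f$ be real, smooth and periodic, with $f(0)=0$, and set
$$\Sigma_t=f'(0)\xi_t+\frac{Nbt}2f''(0)+\sum_{s\leq t}\big(f(\Delta\xi_s)-f'(0)\Delta\xi_s\big).$$
By \eqref{emp}, $\Sigma_1=N\cA^\emp f$, where $\cA^\emp$ is the functional of the empirical triplet. The process $U$ is driven by a Poisson cloud of pairs $(\zeta,v)$ and by a Hermitian Brownian motion with covariance $Nb\,\E[vv^*\otimes vv^*]$, whose trace is the Gaussian part of $\xi$. As $\Tr vv^*=1$, It\^o's formula shows that $(U_t,\Sigma_t)$ is the L\'evy process on $U(N)\times\R$ whose generator is \eqref{gen} with the curve $Q(e^{i\phi},v)$ replaced by $(Q(e^{i\phi},v),f(\phi))$. Hence, for each finite-dimensional representation $\varpi$ of $U(N)$,
\begin{equation}\label{fourier}
\E\big[e^{iN\cA^\emp f}\varpi(U_1)\big]=\exp\Big(N\cA\Big[\phi\mapsto e^{if(\phi)}\,\E\varpi\big(Q(e^{i\phi},v)\big)\Big]\Big).
\end{equation}
The right-hand side is the limit of its analogue for $\cA_l$. Take $f$ in the real span of the $\Re f_{m_j}$ and $\Im f_{m_j}$. By the theorems of L\'evy and Peter--Weyl, $(U_{1,l},(R_l^\emp(m_j))_j)$ converges in law to $(U_1,(R^\emp(m_j))_j)$. We conclude with the first paragraph.
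\end{proof}

\section{Products of random reflections}\label{secrefl}

This section is devoted to the following statement, in which the number of factors and their eigenvalues are arbitrary. Fix $W_0\in U(N)$ and $\zeta_1,\dots,\zeta_n\in\U\setminus\{1\}$, and set
$$W_k=W_{k-1}Q(\zeta_k,v_k),\qquad\upsilon=\frac1N\sum_{k=1}^n\delta_{\zeta_k},\qquad\mu=\hat\mu_{W_0}\boxtimes\Poiss_\upsilon.$$

\begin{proposition}\label{quenched}
For all $r>0$, we have $\P\big(N\dK(\hat\mu_{W_n},\mu)>r\big)\leq CN^Ce^{-cr}$.
\end{proposition}

We first prove an estimate at one point of $\C^+$.

\subsection{Evolution along a characteristic}

\begin{lemma}\label{point}
There is a universal constant $C_0\geq 1$ such that, if $K\geq1$ and $x\in\C^+$ satisfy $N\Im x\,\Im m_\mu(x)\geq C_0K$, then
$$\P\big(N|\Im(L_{W_n}-L_\mu)(x)|>K\big)\leq CN^Ce^{-K/2}.$$
\end{lemma}

\begin{proof}
Let $m$ and $x_0$ be as in Lemma~\ref{sub}. Set $u_k=1/(m-p(\zeta_k))$ and $x_k=x_{k-1}+u_k/N$, so that $x_n=x$. The heights $y_k=\Im x_k$ decrease, and we define
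$$\rho_k=Ny_k\Im m,\qquad s_k=\frac{y_{k-1}-y_k}{y_k}=\frac{|u_k|^2\Im m}{Ny_k},\qquad\beta_k=\frac{s_k}{1+y_k}+\frac{K^2s_k}{\rho_k}.$$
These numbers are deterministic. We have $\rho_k\geq C_0K$ and $|u_k|\leq1/\Im m$, whence
\begin{equation}\label{small}
\frac{|u_k|}N\leq\frac{y_k}{\rho_k},\qquad s_k\leq\frac1{\rho_k},\qquad\frac{|u_k|^2}{N^2y_k^2}=\frac{s_k}{\rho_k}.
\end{equation}
In particular, $y_{k-1}\leq2y_k$. Moreover, $\min(y_0,1)\Im m\leq3/2$ by~\eqref{ward}, so that $\min(y_0,1)/y_n\leq2N$. Comparing sums with integrals, we obtain
\begin{equation}\label{sumbeta}
\sum_k\beta_k\leq4\int_{y_n}^{y_0}\frac{\diff y}{y(1+y)}+\frac{2K^2}{\rho_n}\leq C\log(2N)+\frac{2K}{C_0}.
\end{equation}

Let $\Psi_k$ be the function $\Psi$ of the measure $\frac1N\sum_{j\leq k}\delta_{\zeta_j}$. We follow the vector $Z_k=(D_k,\Im\Lambda_k)\in\C\times\R$, where
\begin{align*}
D_k&=Ny_k\big(m_{W_k}(x_k)-m\big),\\
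\Lambda_k&=N\Big(L_{W_k}(x_k)-L_{W_0}(x_0)-\Psi_k(m)+\big(m-\tfrac i2\big)(x_k-x_0)\Big).
\end{align*}
By Lemma~\ref{sub}, $Z_0=0$ and $\Lambda_n=N(L_{W_n}-L_\mu)(x)$. We claim that, conditionally on $v_1,\dots,v_{k-1}$ and on the event $|Z_{k-1}|\leq K$,
\begin{equation}\label{claim}
|\E Z_k|\leq|Z_{k-1}|+C\beta_k,\qquad\E|Z_k-\E Z_k|^2\leq C\beta_k,\qquad|Z_k-\E Z_k|\leq C.
\end{equation}
Here $C$ does not depend on $C_0$, provided that $C_0$ is large enough.

\emph{Preliminary bounds.} We drop the index $k$ from $u,y,\rho,s,\beta$, and write $p=p(\zeta_k)$, $M=m_{W_{k-1}}$, $G=G_{v_k}(x_k)$ and $G'=G_{v_k}'(x_k)$, the last two being computed with $W_{k-1}$. We have $\Im M(x_{k-1})\leq(1+K/\rho)\Im m$. On the segment $[x_{k-1},x_k]$, whose length is at most $y/\rho$, we have $|M'|\leq\Im M/y$. Hence, on this segment,
\begin{equation}\label{harnack}
\Im M\leq(1+CK/\rho)\Im m\leq2\Im m.
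\end{equation}
It follows that $Ny|M(x_k)-M(x_{k-1})|\leq2$ and $Ny|M(x_k)-m|\leq3K$. By \eqref{ward2}, \eqref{var} and \eqref{harnack}, with suprema taken over the segment,
\begin{equation}\label{four}
\frac{|u|^2}N\sup|M'|+\frac{|u|^2y}N\sup|M''|+\Var(uG)+\Var(yuG')\leq\frac{Cs}{1+y}.
\end{equation}
Set $\eta=u(G-m)$, so that $1+\eta=u(G-p)$. By \eqref{small}, $|\E\eta|^2\leq9K^2s/\rho$. Therefore $\E|\eta|^2=O(\beta)$.

\emph{The second coordinate.} By \eqref{step},
$$\Lambda_k-\Lambda_{k-1}=\Log(G-p)-\Log(m-p)-u\int_0^1\Big(M\big(x_{k-1}+\tfrac{tu}N\big)-m\Big)\diff t.$$
The last term does not depend on $v_k$, and equals $-\E\eta+O(\beta)$ by~\eqref{four}. The angle $\vartheta=\arg(G-p)-\arg(m-p)$ lies in $(-\pi,\pi)$, so it is the principal argument of $1+\eta$. Thus $\vartheta=O(|\eta|)$ and $\vartheta=\Im\eta+O(|\eta|^2)$, whatever the size of $\eta$. Consequently, $\Im(\Lambda_k-\Lambda_{k-1})$ has mean $O(\beta)$ and variance $O(\beta)$, and differs from its mean by at most $2\pi$.

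\emph{The first coordinate.} By \eqref{step} again, $D_k=Ny(M(x_k)-m)-\widetilde H$, where
$$H=yuG',\qquad\widetilde H=\frac{yG'}{G-p}=\frac H{1+\eta}=H-\widetilde H\eta=H-H\eta+\widetilde H\eta^2.$$
We have $|\widetilde H|\leq1$, because $y|G'|\leq\Im G$. Together with \eqref{four}, this gives $\Var\widetilde H=O(\beta)$ and, by the Cauchy--Schwarz inequality,
$$\E\widetilde H=\E H-\E H\,\E\eta+O(\beta).$$
Now $\E H=yuM'(x_k)$. Taylor's formula and \eqref{four} give
\begin{align*}
Ny(M(x_k)-m)&=\frac{D_{k-1}}{1+s}+\E H+O(\beta),\\
\E H\,\E\eta&=\frac{u^2M'(x_k)}N\cdot Ny(M(x_k)-m)=\frac{u^2M'(x_k)}N\cdot\frac{D_{k-1}}{1+s}+O(\beta).
\end{align*}
Altogether,
$$\E D_k=\frac{1+u^2M'(x_k)/N}{1+s}\,D_{k-1}+O(\beta).$$
By \eqref{ward} and \eqref{harnack}, $|u^2M'(x_k)|/N\leq s(1+CK/\rho)$. Since $|D_{k-1}|\leq K$, we get $|\E D_k|\leq|D_{k-1}|+C\beta$, and \eqref{claim} is proved.

\emph{Conclusion.} The Hessian of $z\mapsto\cosh|z|$ on $\R^3$ has norm at most $\cosh|z|$. So \eqref{claim} implies that, conditionally on the past, $\E\cosh|Z_k|\leq e^{C\beta_k}\cosh|Z_{k-1}|$ as long as $|Z_{k-1}|\leq K$. Stopping at the first time when $|Z_k|>K$, we obtain
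$$\P\big(\max_k|Z_k|>K\big)\leq2\exp\Big(-K+C\sum_k\beta_k\Big).$$
The lemma follows from \eqref{sumbeta} if $C_0$ is large enough.
\end{proof}

\subsection{Proofs of Proposition~\ref{quenched} and Theorem~\ref{rigid}}

\begin{proof}[Proof of Proposition~\ref{quenched}]
By lower semicontinuity of $\dK$, we may assume that $W_0$ has simple spectrum. Then the atoms of $\mu$ have mass at most $1/N$. Indeed, let $x$ tend vertically to an atom of $\tilde\mu$. In the notation of Lemma~\ref{sub}, $\Im m\to\infty$, so $\Im x_0\to0$ by~\eqref{ward}. By \eqref{stielt}, the mass of the atom is
$$\lim\Im x\,\Im m\leq\limsup\Im x_0\,\Im m_{W_0}(x_0)\leq1/N.$$

Let $K\geq1$ and $h=101C_0K/N$. If $h\leq1$, apply Lemma~\ref{smooth} with $\nu=\mu$, and Lemma~\ref{point} at each of the at most $N$ points of $\mathcal X$. Outside an event of probability $CN^Ce^{-K/2}$, we get $N\dK(\hat\mu_{W_n},\mu)\leq K+15Nh\leq CK$. If $h>1$, this bound is trivial.
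\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
For a triplet of Poisson type, condition on the $\zeta_k$ in~\eqref{poisson} and apply Proposition~\ref{quenched} with $W_0=e^{i\alpha'}I_N$. The general case follows from Lemma~\ref{approx}, because the set of pairs $(W,\nu)$ such that $N\dK(\hat\mu_W,\nu)>r$ is open.
\end{proof}

\begin{remark}\label{remrigid}
Take $\mu=\mathcal B_b$ and let $b\to\infty$. Then $U_1$ tends in law to a Haar unitary matrix, and $\mu^\emp$, which is a rotation of $\mathcal B_b$, tends to the Haar measure. For a Haar unitary matrix, the expected Kolmogorov distance is of order $\log N/N$ by~\cite{MM}. Thus no better rate can hold uniformly in Theorem~\ref{rigid}.
\end{remark}

\section{The rate of convergence}\label{secrate}

In view of Theorem~\ref{rigid}, it remains to compare $\mu^\emp$ with $\mu$. No matrix is involved in this step.

\subsection{Fluctuations of the empirical triplet}

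\begin{proposition}\label{stab}
Let $\upsilon$ be finite, and let $N\hat\upsilon$ be a Poisson process with intensity $N\upsilon$. For all $\eps>0$,
$$\P\big(\dK(\Poiss_{\hat\upsilon},\Poiss_\upsilon)>\eps\big)\leq Ce^{-cN\eps^2}.$$
\end{proposition}

\begin{proof}
We may assume that $N^{-1/2}\leq\eps\leq1$. Set $\upsilon_s=(1-s)\upsilon+s\hat\upsilon$ and $\mu_s=\Poiss_{\upsilon_s}$ for $s\in[0,1]$. Fix $x\in\C^+$, and let $m_s=m_{\mu_s}(x)$, which is continuous in $s$. Lemma~\ref{sub} with $\mu_0=\delta_1$ gives $m_s=g(x_0,1)$, where $x_0=x-R_s(m_s)$. With $y_0=\Im x_0$, formula \eqref{imR} gives
\begin{equation}\label{constraint}
|R_s'(m_s)|\leq\int\frac{\diff\upsilon_s}{|m_s-p|^2}<\frac{y_0}{\Im m_s}.
\end{equation}
Hence $|g'(x_0,1)R_s'(m_s)|<1$, and $m_s$ is smooth in $s$ by the implicit function theorem. When \eqref{action} is differentiated in $s$, the terms which contain $\partial_sm_s$ or $\partial_sR_s$ cancel. We are left with
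\begin{equation}\label{interp}
L_{\mu_1}(x)-L_{\mu_0}(x)=\int_0^1(\Psi_{\hat\upsilon}-\Psi_\upsilon)(m_s)\,\diff s,
\end{equation}
where $\mu_0$ now stands for $\Poiss_\upsilon$.

Let us locate $m_s$. Set $z=(m_s-\frac i2)/(\frac i2-p)$, so that $|z|=|m_s-\frac i2||1-\zeta|$. By \eqref{constraint} and \eqref{ward},
$$\int\frac{|z|^2}{|1+z|^2}\diff\upsilon_s\leq\frac{|m_s-\frac i2|^2y_0}{\Im m_s}=\frac{2y_0}{e^{2y_0}-1}\leq1.$$
Define $V_\upsilon(r)=\int\min(1,r^2|1-\zeta|^2)\diff\upsilon$. Since $|z|/|1+z|\geq\frac12\min(1,|z|)$, we obtain
\begin{equation}\label{V}
V_{\upsilon_s}\big(|m_s-\tfrac i2|\big)\leq4.
\end{equation}

We shall use Bernstein's inequality for Poisson integrals: if $|f|\leq1$ and $\int|f|^2\diff\upsilon\leq256$, then
\begin{equation}\label{bernP}
\P\Big(\Big|\int f\diff(\hat\upsilon-\upsilon)\Big|\geq t\Big)\leq4e^{-cN\min(t,t^2)}.
\end{equation}
If $\upsilon(\U)\leq16$, we call every $\zeta$ \emph{large}. Otherwise, we choose $r$ with $V_\upsilon(r)=16$, and call $\zeta$ \emph{large} if $r|1-\zeta|>1/4$ and \emph{small} if not. In the latter case, \eqref{bernP} shows that $V_{\hat\upsilon}(r)\geq8$ outside an event of probability $Ce^{-cN}$. Then \eqref{V} forces $|m_s-\frac i2|<r$ for all $x$ and $s$.

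The large $\zeta$ have $\upsilon$-mass at most $256$. As a function of $\phi\in(0,2\pi)$, the integrand $\arg(m-p)-\arg(\frac i2-p)$ of $\Im\Psi(m)$ is bounded by $\pi$ and has total variation at most $2\pi$. The contribution of the large $\zeta$ to $|\Im(\Psi_{\hat\upsilon}-\Psi_\upsilon)(m)|$ is therefore at most
$$3\pi\sup_\phi\big|(\hat\upsilon-\upsilon)\{e^{i\theta}\text{ large}:0<\theta\leq\phi\}\big|,$$
uniformly in $m\in\C^+$. The process in $\phi$ is a martingale. By the maximal form of \eqref{bernP}, the supremum is at most $\eps$ outside an event of probability $Ce^{-cN\eps^2}$.

For small $\zeta$, set $f(\zeta)=4r/(\frac i2-p(\zeta))$, and set $f=0$ elsewhere. Then $|f|\leq1$ and $\int|f|^2\diff\upsilon\leq256$. If $|m-\frac i2|<r$, we expand $\Log\big(1+\frac{m-i/2}{4r}f\big)$ in a power series. The contribution of the small $\zeta$ is at most
$$\sum_{j\geq1}4^{-j}\Big|\int f^j\diff(\hat\upsilon-\upsilon)\Big|.$$
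By \eqref{bernP} with $t=2^j\eps$, this is at most $\eps$ outside an event of probability $\sum_j4e^{-c2^jN\eps^2}\leq Ce^{-cN\eps^2}$.

Outside these events, \eqref{interp} and \eqref{osc} give $\dK(\Poiss_{\hat\upsilon},\Poiss_\upsilon)\leq C\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{rate}}
For the first item, we may assume that $N^{-1/2}\leq\eps\leq1$. Then $2N\eps\geq\sqrt N+N\eps^2$, so that $N^Ce^{-cN\eps}\leq C'e^{-cN\eps^2/2}$ with $C'$ universal. For triplets of Poisson type, the result thus follows from Theorem~\ref{rigid}, Proposition~\ref{stab} and the triangle inequality. Lemma~\ref{approx} and the lower semicontinuity of $\dK$ extend it to all triplets. Letting $b\to\infty$ in $\mathcal B_b$ extends it to the Haar measure.

For the second item, write $d=\dK(\hat\mu_U,\mu)$. The first item gives $\E d\leq CN^{-1/2}$ and $\E d^4\leq CN^{-2}$. By assumption,
$$a=\frac b2+\int(1-\Re\zeta)\diff\upsilon\in(0,\infty).$$
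At $Q(e^{i\phi},v)$, the normalized characters of the standard representation and of the traceless adjoint representation are $1+(e^{i\phi}-1)/N$ and $1-2(1-\cos\phi)/(N+1)$. So \eqref{fourier} with $f=0$ gives
$$\E\tr U=e^{i\alpha-a}=\int\zeta\,\diff\mu,\qquad\E|\Tr U|^2=1+(N^2-1)e^{-2aN/(N+1)}.$$
An integration by parts shows that $|\tr U-\int\zeta\,\diff\mu|\leq2\pi d$. Therefore
$$4\pi^2\E d^2\geq\Var(\tr U)\geq e^{-2aN/(N+1)}-e^{-2a}\geq\frac{2ae^{-2a}}{N+1}.$$
We conclude with H\"older's inequality $\E d^2\leq(\E d)^{2/3}(\E d^4)^{1/3}$.\qed

\section{Eigenvalues in the gaps}\label{secgap}

In this section, we work on the real line. We state the key estimate for products of reflections, prove it with the help of a one-step lemma, and finally deduce Theorem~\ref{gap}.

The \emph{eigenangles} of $W\in U(N)$ are the $\theta\in\R$ such that $e^{i\theta}$ is an eigenvalue of $W$. A \emph{gap} of $W$ is a connected component of their complement, and $m_W$ maps each gap increasingly onto $\R$. Let $X_0:\R\to(0,2\pi)$ be the inverse of $m_{I_N}(x)=-\frac12\cot(x/2)$. We have $X_0'(m)=1/(m^2+\frac14)\leq4$.

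Let $\zeta_1,\dots,\zeta_n$ be independent \emph{random} points of $\U$, independent of the $v_k$, and let $W_k=Q(\zeta_1,v_1)\cdots Q(\zeta_k,v_k)$. We set $u_k(m)=1/(m-p(\zeta_k))$, with the conventions $p(1)=\infty$ and $u_k=0$ if $\zeta_k=1$, and
$$X_k(m)=X_{k-1}(m)+\frac1N\E u_k(m).$$

\begin{proposition}\label{barrier}
Let $J=[m_-,m_+]$ have length $\delta>0$, and let $\gamma>0$. Assume that each $p(\zeta_k)$ is almost surely at distance at least $\delta$ from $J$, and that $\gamma\leq X_n'\leq2\gamma$ on $J$. Set $\kappa=\gamma\delta$. The probability that $W_n$ has an eigenangle within $\kappa/12$ of the midpoint of $X_n(J)$ is at most $Ce^{-cN\kappa^2}$.
\end{proposition}

\subsection{The displacement of a barrier}
Let $\cG$ be a gap of $W$, let $\zeta\neq1$, and let $\widetilde W=WQ(\zeta,v)$. Almost surely, $G_v$ maps $\cG$ increasingly onto $\R$. By \eqref{det}, the only eigenangle of $\widetilde W$ in $\cG$ is the point $x^*$ where $G_v=p$.

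Given a real $m\neq p$, set $u=1/(m-p)$. We let $\widetilde\cG$ be the gap of $\widetilde W$ whose left endpoint is $x^*$ if $u>0$, and whose right endpoint is $x^*$ if $u<0$. Let $\tilde x$ be the point of $\widetilde\cG$ where $m_{\widetilde W}=m$. By construction, for $x'\in\cG$,
\begin{equation}\label{crit}
u(G_v(x')-p)>0\ \text{ and }\ m_{\widetilde W}(x')\geq m\quad\Longrightarrow\quad\tilde x\leq x'.
\end{equation}

\begin{lemma}\label{onestep}
Let $x\in\cG$ satisfy $m_W(x)=m$, and set $\sigma^2=Nm_W'(x)$ and $\Delta=\tilde x-x$. Let $\kappa>0$ be such that $[x,x+\kappa/6]\subset\cG$ and $|u|\sigma^2\kappa\leq3N$. Then:
\begin{enumerate}
\item $\P(\Delta>r)\leq Ce^{-cNr/|u|}$ for all $0<r\leq\kappa/12$;
\item for all $0\leq\lambda\leq cN/|u|$,
$$\E\big[e^{\lambda\Delta}1_{\Delta\leq\kappa/12}\big]\leq1+\frac{\lambda u}N+C\frac{u^2}{N^2}(\lambda\sigma+\lambda^2).$$
\end{enumerate}
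\end{lemma}

\begin{proof}
For real $x'\in\cG$, the matrix $g(x',W)$ is Hermitian, and
$$g(x',W)^2\leq g'(x',W),\qquad-1/d_-\leq g(x',W)\leq1/d_+,$$
where $d_-$ and $d_+$ are the distances from $x'$ to the left and right endpoints of $\cG$. Note also that $u(G_v-p)=1+u(G_v-m)$. Applying \eqref{bern} to the positive matrix $g'(x',W)$, we get
\begin{equation}\label{T}
\P\big(G_v'(x')>t\,m_W'(x')\big)\leq Ce^{-ct}\qquad(t>0).
\end{equation}

(1) Suppose that $u<0$. If $G_v(x)-m<1/|u|$, then $G_v(x)<p$. So $m_{\widetilde W}(x)\geq m$ by \eqref{step}, and $\Delta\leq0$ by~\eqref{crit}. By \eqref{bern}, the opposite event has probability at most
$$\exp\Big(-\frac14\min\Big(\frac{N^2}{u^2\sigma^2},\frac{N\kappa}{6|u|}\Big)\Big)\leq e^{-N\kappa/(24|u|)}.$$

Suppose that $u>0$, and set $x'=x+r$. For each eigenangle $\theta$ and each $t\in[x,x']$, we have $|\theta-t|\leq2|\theta-x'|$. By \eqref{stielt}, $m_W'\geq m_W'(x')/4$ on $[x,x']$. Hence
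$$m_W(x')-m\geq\frac r4m_W'(x'),\qquad Nm_W'(x')\leq4\sigma^2.$$
Apply \eqref{bern} to $-g(x',W)\leq1/r$, and use \eqref{T}. Outside an event of probability $Ce^{-cNr/u}$,
$$G_v(x')-m_W(x')\geq-\frac1{2u}\qquad\text{and}\qquad G_v'(x')\leq\frac{Nr}{8u}m_W'(x').$$
The first inequality gives $u(G_v(x')-p)\geq1/2$. The second one and \eqref{step} then give $m_{\widetilde W}(x')\geq m$. Thus $\Delta\leq r$ by~\eqref{crit}.

(2) Set
$$s=\frac{|u|\sigma}N,\qquad T=\frac{G_v'(x)}{m_W'(x)},\qquad Z=1+T+\frac{N|G_v(x)-m|}\sigma.$$
We have $\E T=1$, and $\P(Z>t)\leq Ce^{-ct}$ by \eqref{bern} and \eqref{T}. Let $C_1$ be a large universal constant and $c_1=1/C_1$. Define
$$\Delta^*=\begin{cases}\dfrac uNT+C_1\dfrac{|u|}NsZ^2&\text{if }sZ\leq c_1,\\[2mm]\min(\max(\Delta,0),\kappa/12)&\text{otherwise.}\end{cases}$$

We claim that $\Delta\leq\Delta^*$ when $sZ\leq c_1$. In that case, $|\Delta^*|\leq2|u|Z/N=2sZ/\sigma$, whereas \eqref{stielt} shows that every eigenangle is at distance at least $1/\sigma$ from $x$. So $x'=x+\Delta^*$ lies in $\cG$. Between $x$ and $x'$, the functions $m_W'$ and $G_v'$ vary by a factor $1+O(sZ)$, with a constant independent of $C_1$. Consequently,
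$$u(G_v(x')-p)=1+u(G_v(x)-m)+O\big(|u\Delta^*|T\sigma^2/N\big)=1+O(sZ)>0.$$
By \eqref{step},
$$\frac{m_{\widetilde W}(x')-m}{m_W'(x)}=\Delta^*(1+O(sZ))-\frac uNT(1+O(sZ))=\frac{|u|}NsZ^2\,(C_1+O(1)).$$
This is positive for $C_1$ large, and \eqref{crit} proves the claim.

Thus $\Delta\leq\Delta^*$ whenever $\Delta\leq\kappa/12$. By (1) and the tail bound on $Z$, we have $\P(|\Delta^*|>t|u|/N)\leq Ce^{-ct}$ for all $t>0$. Since $1_{sZ>c_1}\leq C_1sZ$, the Cauchy--Schwarz inequality gives
$$\E\Delta^*\leq\frac uN+C\frac{|u|}Ns=\frac uN+C\frac{u^2\sigma}{N^2}.$$
Finally, $\E e^{\lambda\Delta^*}\leq1+\lambda\E\Delta^*+C\lambda^2u^2/N^2$ for $0\leq\lambda\leq cN/|u|$.
\end{proof}

\subsection{Proof of Proposition~\ref{barrier}}
We may assume that $N\kappa^2\geq1$. On $J$, each $u_k$ is non-increasing and has constant sign, $|u_k|\leq1/\delta$, and $|u_k|$ varies by a factor at most $2$. Set $\chi_k=X_k'(m_-)$. Since $X_{k-1}'-X_k'=\E u_k^2/N$, we have, on $J$,
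\begin{equation}\label{chi}
X_k'\geq\max(\gamma,\chi_k/4),\qquad\E u_k^2\leq4N(\chi_{k-1}-\chi_k),\qquad\gamma\leq\chi_0\leq4.
\end{equation}
In particular, $\kappa\leq4\delta$ and $\kappa|u_k|\leq4$.

Start with the gap $\cG_0=(0,2\pi)$ of $I_N$. Define $\cG_k$ from $\cG_{k-1}$ by the rule $\cG\mapsto\widetilde\cG$, with $\cG_k=\cG_{k-1}$ if $\zeta_k=1$. The rule does not depend on $m\in J$. Let $Y_k:\R\to\cG_k$ be the inverse of $m_{W_k}$, and set
\begin{align*}
A_k&=\min_{m\in J}\Big(Y_k(m)-\tfrac13X_k(m)-\tfrac23X_k(m_-)\Big),\\
B_k&=\min_{m\in J}\Big(\tfrac13X_k(m)+\tfrac23X_k(m_+)-Y_k(m)\Big).
\end{align*}
As $Y_0=X_0$, we have $A_0=B_0=0$. Let $m_k^A$ and $m_k^B$ be the smallest and the largest minimizer, respectively, and let $z_k$ be the midpoint of $X_k(J)$. This interval has length at least $\kappa$. So, if $A_k,B_k\leq\kappa/12$, then
\begin{equation}\label{sep}
Y_k(m_k^A)\leq z_k-\kappa/12,\qquad Y_k(m_k^B)\geq z_k+\kappa/12.
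\end{equation}
Both points belong to $\cG_k$. It therefore suffices to bound the probability that $A_k$ or $B_k$ ever exceeds $\kappa/12$. Let $\mathsf t$ be the first such time, or $n$ if there is none. Complex conjugation exchanges the roles of $A$ and $B$, so we only need to bound $\P(A_{\mathsf t}>\kappa/12)$.

Let $k\leq\mathsf t$, and set $m=m_{k-1}^A$, $x=Y_{k-1}(m)$ and $\Delta_k=Y_k(m)-x$. By \eqref{sep}, $[x,x+\kappa/6]\subset\cG_{k-1}$ and $m<m_{k-1}^B\leq m_+$. Since the minimizer $m$ is not the right endpoint of $J$, we have $Y_{k-1}'(m)\geq\frac13X_{k-1}'(m)$. Hence
$$\sigma^2=\frac N{Y_{k-1}'(m)}\leq\min\Big(\frac{3N}\gamma,\frac{12N}{\chi_{k-1}}\Big).$$
In particular, $|u_k(m)|\sigma^2\kappa\leq3N$, and Lemma~\ref{onestep} applies conditionally on the past and on $\zeta_k\neq 1$. If $\zeta_k=1$, then $\Delta_k=0$. Using $m$ as a competitor in the definition of $A_k$, and $u_k(m_-)\geq u_k(m)$, we get
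\begin{equation}\label{incr}
A_k\leq A_{k-1}+\Delta_k-\frac1N\E u_k(m),
\end{equation}
where the expectation is over $\zeta_k$ only.

We first discard the large steps. We have $N\kappa/|u_k|\geq N\kappa^2/4$, and $e^{-t}\leq Ct^{-2}e^{-t/2}$ for $t>0$. The first item of Lemma~\ref{onestep} and \eqref{chi} thus give
$$\P\big(\Delta_k>\kappa/12\text{ for some }k\leq\mathsf t\big)\leq Ce^{-cN\kappa^2}\sum_k\frac{\chi_{k-1}-\chi_k}{N\kappa^2}\leq Ce^{-cN\kappa^2}.$$

Next, take $\lambda=c_2N\kappa$, with $c_2$ small and universal. This is allowed in the second item of Lemma~\ref{onestep}, because $\kappa|u_k|\leq4$. By \eqref{incr} and \eqref{chi}, on the event $k\leq\mathsf t$,
$$\E\big[e^{\lambda(A_k-A_{k-1})}1_{\Delta_k\leq\kappa/12}\,\big|\,\text{past}\big]\leq\exp\Big(C(\chi_{k-1}-\chi_k)\Big(\frac\lambda{\sqrt{N\chi_{k-1}}}+\frac{\lambda^2}N\Big)\Big).$$
Now $\sum_k(\chi_{k-1}-\chi_k)/\sqrt{\chi_{k-1}}\leq2\sqrt{\chi_0}\leq4$. Iterating up to time $\mathsf t$ and using Markov's inequality, we obtain
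$$\P\big(A_{\mathsf t}>\kappa/12,\ \Delta_k\leq\kappa/12\text{ for all }k\leq\mathsf t\big)\leq\exp\Big(-\frac{\lambda\kappa}{12}+\frac{C\lambda}{\sqrt N}+\frac{C\lambda^2}N\Big).$$
For $c_2$ small enough, this is at most $Ce^{-cN\kappa^2}$.\qed

\subsection{Proof of Theorem~\ref{gap}}
The Haar measure has full support, so we assume that $\mu$ has a triplet. Let $x_*\in\R$ and $r>0$ be such that $I_*=(x_*-r,x_*+r)$ does not meet $\supp\tilde\mu$. We first prove that
\begin{equation}\label{local}
\P\big(U\text{ has an eigenangle in }(x_*-r/300,x_*+r/300)\big)\leq Ce^{-cNr^2}.
\end{equation}

The function $m_\mu$ extends analytically across $I_*$, where it is real with positive derivative. Lemma~\ref{sub} with $\mu_0=\delta_1$ gives
$$X_0(m_\mu(x))+R(m_\mu(x))\equiv x\pmod{2\pi}$$
for $x\in\C^+$ near $I_*$. So $R$ extends analytically across $m_\mu(I_*)$, with real values. By \eqref{imR} and Stieltjes inversion, $\upsilon$ gives no mass to $\{\zeta:p(\zeta)\in m_\mu(I_*)\}$. Moreover, $X=X_0+R$ is the inverse of $m_\mu$ on this interval, up to a multiple of $2\pi$.

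By \eqref{stielt}, the ratio $m_\mu'(x)/m_\mu'(x_*)$ is at least $1/4$ on $I_*$, and lies between $(20/21)^2$ and $(20/19)^2$ when $|x-x_*|\leq r/20$. Let
$$J=m_\mu\big([x_*-r/20,x_*+r/20]\big),\qquad\delta=|J|,\qquad\gamma=\tfrac34\min_JX'.$$
These bounds show that $m_\mu(I_*)$ contains the $2\delta$-neighborhood of $J$, and that $\gamma<X'<2\gamma$ on $J$. Consequently, $\kappa=\gamma\delta\geq r/20$. The midpoint of $X(J)$ is $x_*$ modulo $2\pi$.

Consider the triplets $(\alpha,0,\upsilon_l)$ of Section~\ref{secapprox}. Since $p(e^{\pm i/l})\to\infty$, for large $l$ the point $p(\zeta)$ is $\upsilon_l$-almost everywhere at distance at least $2\delta$ from $J$. Moreover, $R_l\to R$ uniformly on a complex neighborhood of $J$. Hence, for large $l$, we have $\gamma\leq(X_0+R_l)'\leq2\gamma$ on $J$, and the midpoint of $(X_0+R_l)(J)$ tends to that of $X(J)$.

Fix such an $l$. For large $n$, let $\zeta_1,\dots,\zeta_n$ be independent with law
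$$\Big(1-\frac Nn\upsilon_l(\U)\Big)\delta_1+\frac Nn\upsilon_l.$$
Then $\alpha_l'+X_n=X_0+R_l$, and $e^{i\alpha_l'}W_n$ converges in law to $U_{1,l}$ as $n\to\infty$, by~\eqref{poisson}. Apply Proposition~\ref{barrier} and note that $\kappa/12\geq r/240$. The event in \eqref{local} is open in $U(N)$, so we may let $n\to\infty$, and then $l\to\infty$ by Lemma~\ref{approx}. This proves~\eqref{local}.

Now let $I$ be a component of $\U\setminus\supp\mu$, and assume, as we may, that $N\eps^2\geq1$. For each $j\geq0$ such that $r_j=\eps(1+1/400)^j\leq|I|/2$, apply \eqref{local} with $r=r_j$ at the points of $I$ at distance $r_j$ from its two ends. The resulting intervals cover all the points of $I$ at distance at least $\eps$ from $\supp\mu$, and $\sum_je^{-cNr_j^2}\leq Ce^{-cN\eps^2}$. For the last assertion of the theorem, observe that at most $\pi/\eps$ components have length at least $2\eps$.\qed

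\begin{remark}\label{remgap}
Let $\mu=\mathcal B_b$ with $0<b<4$, whose support is a proper arc \cite{Bia}. Then $U=e^{i\xi_1/N}U'$, where $\xi_1/N$ is centered Gaussian with variance $b/N$ and is independent of $U'\in SU(N)$. Fix a small $\eps>0$. By Theorem~\ref{rate}, with probability tending to $1$, the matrix $U'$ has an eigenvalue within $\eps$ of the upper edge. If $\xi_1/N\in[2\eps,3\eps]$, this gives an eigenvalue of $U$ at distance at least $\eps$ from the support. For large $N$, this happens with probability at least $e^{-CN\eps^2/b}$, so the exponent of Theorem~\ref{gap} is optimal. There is no conflict with the edge estimates of~\cite{AL}: the scalar part of the standard Brownian motion on $U(N)$ has a variance which is $N$ times smaller.
\end{remark}

\section{Strong convergence}\label{secstrong}

A sequence of tuples of matrices \emph{converges strongly} to a tuple in a $C^*$-algebra with a faithful trace if the normalized trace and the norm of every $*$-polynomial converge. We use the following result.

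\begin{theorem}[{\cite[Theorem 1.4]{CM}}]\label{CMth}
Let $\mathbf Y_N$ be a tuple of random $N\times N$ matrices which converges strongly to $\mathbf y$ almost surely. Let $\mathbf H_N$ be a tuple of independent Haar unitary matrices, independent of $\mathbf Y_N$. Then, almost surely, $(\mathbf H_N,\mathbf Y_N)$ converges strongly to $(\mathbf h,\mathbf y)$, where $\mathbf h$ is a tuple of free Haar unitaries, free from $\mathbf y$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{strong}]
The values of finitely many independent processes at finitely many times are words in independent increments. By conjugation invariance, the increments may be taken on either side. It is therefore enough to show that independent matrices $V_1,\dots,V_q$ with laws $\Gamma_N(\nu_1),\dots,\Gamma_N(\nu_q)$ almost surely converge strongly to free unitaries with laws $\nu_1,\dots,\nu_q$.

Suppose first that the matrices of different sizes are independent. We can realize $V_j$ as $H_jD_jH_j^*$, where $H_j$ is a Haar unitary matrix, $D_j$ is diagonal with the eigenvalues of $V_j$ in uniformly random order, and all these matrices are independent. By Theorems~\ref{rate} and~\ref{gap} and the Borel--Cantelli lemma, almost surely, $\hat\mu_{D_j}\to\nu_j$ and the spectrum of $D_j$ is eventually contained in any neighborhood of $\supp\nu_j$.

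Let $a_1,\dots,a_q$ be integers. Given the spectra, $\tr(D_1^{a_1}\cdots D_q^{a_q})$ has mean $\prod_j\tr D_j^{a_j}$. It changes by at most $4/N$ when two entries of one $D_j$ are exchanged, so Azuma's inequality shows that it is exponentially concentrated. Hence the joint empirical measure of the diagonal entries of $D_1,\dots,D_q$ converges almost surely to $\nu_1\otimes\dots\otimes\nu_q$. Its support is eventually contained in any neighborhood of $\prod_j\supp\nu_j$, which is the support of the limit. Thus $(D_1,\dots,D_q)$ converges strongly to the coordinate functions $(y_1,\dots,y_q)$ on this product.

By Theorem~\ref{CMth}, $(V_j)_j$ converges strongly to $(h_jy_jh_j^*)_j$, which is a free family with the required laws.

It remains to remove the independence assumption. Fix a polynomial and $\eps>0$. By what precedes and the second Borel--Cantelli lemma, the probabilities that its trace or its norm deviates from the limit by more than $\eps$ are summable in $N$. These probabilities do not depend on how the different sizes are coupled. The first Borel--Cantelli lemma, applied to the polynomials with coefficients in $\mathbb Q+i\mathbb Q$, gives the result for every coupling.
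\end{proof}

\end{document}
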